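# A short proof of the classification of maximal algebraic subgroups of the plane Cremona group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Blanc's classification of the maximal algebraic subgroups of $\mathrm{Bir}(\mathbb P^2_{\mathbb C})$, including the superrigidity and conjugacy statements. It needs neither the Sarkisov program, nor cocycle computations, nor the tables of automorphism groups of del Pezzo surfaces of degree at most 3. It also corrects the published lists, which omit most del Pezzo surfaces of degree 2 and one family of cubic surfaces.

## 1. Introduction

Surfaces are complex, smooth, projective and rational. A *line* is a $(-1)$-curve. A subgroup of $\mathrm{Bir}(\mathbb P^2)$ is *algebraic* if it has an algebraic group structure for which the action is rational.

A *fibration* $\pi:S\to Y$ is either a del Pezzo surface over a point or a conic bundle over $\mathbb P^1$. Write $K=K_S$. Let $f$ be the class of a fibre if $Y=\mathbb P^1$, and put $f=0$ otherwise. Let $\mathrm{Aut}(S,\pi)$ be the group of automorphisms that permute the fibres.

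For $G\subset \mathrm{Aut}(S,\pi)$, the fibration is *$G$-Mori* if $\mathrm{Pic}(S)^G_{\mathbb Q}=\mathbb QK+\mathbb Qf$. It is then *birationally superrigid* if every $G$-equivariant birational map to a $G$-Mori fibration is an isomorphism of fibrations. The pair $(G,S)$ is *minimal* if every $G$-equivariant birational morphism from $S$ to a surface is an isomorphism.

For a conic bundle, let $k=8-K^2$ be the number of singular fibres, and let $N=\mathrm{Aut}(S/\mathbb P^1)$. The bundle is:

- *exceptional* if $k=2n\ge2$ and it has two sections of self-intersection $-n$;
- a *$(\mathbb Z/2)^2$-bundle* if $N\cong(\mathbb Z/2)^2$ and each involution of $N$ fixes pointwise an irreducible ramified double cover of the base.

**Theorem A.** *Every algebraic subgroup of $\mathrm{Bir}(\mathbb P^2)$ is contained in a maximal one. The maximal ones are the conjugates of the groups $G=\mathrm{Aut}(S,\pi)$ for the following fibrations.*

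*Over a point:*

- *(a) $\mathbb P^2$, $\mathbb P^1\times\mathbb P^1$, and all del Pezzo surfaces of degree $1,2,4,5,6$;*
- *(b) cubic surfaces such that $(G,S)$ is minimal and every $G$-fixed point lies on a line.*

*Over $\mathbb P^1$:*

- *(c) the Hirzebruch surfaces $\mathbb F_n$ with $n\ge2$;*
- *(d) exceptional bundles with $k\ge4$;*
- *(e) $(\mathbb Z/2)^2$-bundles with $S$ not del Pezzo. These have $k\geq 6$.*

*In each case $(G,S)$ is minimal and $\pi$ is a birationally superrigid $G$-Mori fibration. Two of these groups are conjugate if and only if their fibrations are isomorphic.*

Theorem B in §6 makes the groups and their parameter spaces explicit.

### Previous work

The connected case is due to Enriques. Up to the corrections below, Theorems A and B are Theorems 1 and 2 of Blanc [Bl]; see also the account in [De]. There are extensions to infinite groups over other fields [RZ, SZ] and, following Blanc's method, to irrational ruled surfaces [Fo]. I know of no other proof of the full theorem.

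### What is new

Like Blanc, we start from the equivariant minimal model program. We replace the three hard parts of his argument.

1. Blanc proves minimality case by case. He then proves superrigidity using the Sarkisov program and Iskovskikh's classification of links. Here one lemma, proved in full, gives minimality, superrigidity, maximality and the conjugacy criterion (Lemma 1).
2. His key step for conic bundles [Bl, Prop. 5.2.2] is a long cocycle computation in the normaliser of a non-split torus. We apply Tsen's theorem once, to the quotient, and write down the required involution (Lemma 6).
3. His proof of Theorem 1 uses the classification of automorphism groups of cubic surfaces and of their actions on the Picard group. We use one plane section. The classification enters only in Theorem B, to write equations.

The method of Lemma 1 is the classical Noether–Fano method of Segre, Manin and Iskovskikh. The point here is to allow targets that are not $G$-Mori.

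### Corrections to the published statements

**Degree 2.** In [Bl], a del Pezzo surface of degree 2 is admitted only if all fixed points of $\mathrm{Aut}(S)$ lie on lines. With this restriction the theorem is false. The proof of [Bl, Prop. 5.1.1] asserts that blowing up any other fixed point gives a del Pezzo surface. But a fixed point lies on the ramification curve of $S\to\mathbb P^2$, so some anticanonical curve is singular there. Its strict transform has anticanonical degree $0$.

For example, a general $S$ has $\mathrm{Aut}(S)=\mathbb Z/2$, which fixes a curve of genus 3. By Theorem A this group is maximal, and it is not conjugate to any group in Blanc's list. Apart from this enlargement of the list, Theorem A is Blanc's Theorem 1.

**Degree 3.** Cubic surfaces with $\mathrm{Aut}(S)=\mathfrak S_3\times\mathbb Z/2$ satisfy (b), but are missing from [Bl, Thm. 2]. Two of the three points said to be fixed in [Bl, Lemme 3.5.3] are in fact exchanged. We also correct the excluded parameters in the $\mathfrak S_4$ family.

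Superrigidity of the omitted surfaces also follows from das Dores–Mauri [DM, Thms. 1.3, 1.5, 1.6]. I have not found the corrections to the list recorded, and the original list is still quoted in [FH].

## 2. Standard facts

Besides basic surface theory, the proof of Theorem A uses only the following.

**(F1) Regularisation and the minimal model program** ([Fo, Prop. 2.5], [Is], [KM, Ex. 2.18]). An algebraic subgroup $G$ of $\mathrm{Bir}(\mathbb P^2)$ is conjugate to a group of automorphisms of a surface, acting on the Picard group through a finite quotient. Any such surface has a $G$-equivariant birational morphism onto a $G$-Mori fibration. If $G$ is finite and preserves a rational map to $\mathbb P^1$ with rational general fibre, both steps can be done over $\mathbb P^1$, and they give a $G$-Mori conic bundle.

Conversely, $\mathrm{Aut}(S,\pi)$ is algebraic, being the stabiliser of the ample class $-K+mf$ for $m\gg0$.

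**(F2) Tsen's theorem.** A smooth conic over the function field of a complex curve is isomorphic to $\mathbb P^1$.

**(F3)** A finite group of automorphisms has smooth fixed locus, and acts faithfully on the tangent space at each fixed point.

**(F4)** The standard models of del Pezzo surfaces [Do, Ch. 8]. We recall them where they are used.

## 3. Rigidity

A linear system is *mobile* if it has no fixed component. Its multiplicity at a point is that of a general member.

Call a $G$-Mori fibration *$G$-tight* if every $G$-invariant mobile system $\mathcal M$, of class $-aK+bf$, satisfies
$$b\ge0\qquad\text{and}\qquad \mathrm{mult}_x\mathcal M\le a\quad\text{for all }x\in S.$$
Over a point we take $b=0$. Tightness passes from $G$ to any larger subgroup of $\mathrm{Aut}(S,\pi)$.

**Lemma 1.** *Let $\pi:S\to Y$ be $G$-tight and let $\pi':S'\to Y'$ be any fibration. Every birational map $\varphi:S\dashrightarrow S'$ with $\varphi G\varphi^{-1}\subset\mathrm{Aut}(S',\pi')$ is an isomorphism of fibrations.*

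*Proof.* Resolve $\varphi$ by birational morphisms $p:Z\to S$ and $q:Z\to S'$. Let $H$ be any $G$-invariant ample $\mathbb Q$-class on $S'$, and write $p_*q^*H=-aK+bf$. Apply tightness to the transform of $|nH|$, for $n$ large and divisible. Multiplicities do not increase at infinitely near points, so
$$q^*H+aK_Z=b\,p^*f+E,\qquad b\ge0,\quad E\ge0\ \ p\text{-exceptional}.\tag{1}$$
Now take $H=-K_{S'}+b'f'$ with $b'\gg0$. Then
$$q^*H+K_Z=b'q^*f'+E',\tag{2}$$
where $E'\geq 0$ has as its support the whole exceptional locus of $q$.

Put $C=p^*f$ if $Y=\mathbb P^1$, and $C=-p^*K$ otherwise. This class is nef, is orthogonal to the right side of (1), and has $K_Z\cdot C<0$. Subtracting (1) from (2) gives $(1-a)K_Z\cdot C\ge0$, so $a\ge1$. The analogous class pulled back from $S'$ gives $a\le1$. Hence $a=1$ and
$$b\,p^*f+E=b'q^*f'+E'.$$
After clearing denominators, each side is the decomposition of the same complete linear system into its mobile and fixed parts. So $E=E'$ and $b\,p^*f=b'q^*f'$.

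Thus $p$ contracts every curve that $q$ contracts, and $\varphi^{-1}$ is a morphism. We may therefore take $Z=S'$, so that $E=E'=0$. The divisor $R=K_{S'}-p^*K$ is effective, invariant and $p$-exceptional. For small rational $\varepsilon>0$, the class $H-\varepsilon R$ is ample and has the same $a$ and $b$ as $H$. Applied to this class, (1) says that $-\varepsilon R$ is effective. So $R=0$, and $\varphi$ is an isomorphism.

If $Y'=\mathbb P^1$, then $bf=b'f'\neq0$, so the fibres agree. If $Y'$ is a point, so is $Y$: otherwise the ample class $-K-\varepsilon f$ would violate $b\ge0$. ∎

It remains to check tightness for (a)–(e). The orbit bound in the next proof is classical. It appears in [DM], as does the use of the third point on a secant.

**Lemma 2.** *The surfaces (a) and (b) are $G$-Mori and $G$-tight for $G=\mathrm{Aut}(S)$.*

*Proof.* Let $d=K^2$. We first check that $\mathrm{Pic}(S)^G$ has rank one.

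- This is clear for $\mathbb P^2$ and $\mathbb P^1\times\mathbb P^1$.
- For $d=5,6$, the lines span $\mathrm{Pic}(S)$ and form one orbit.
- For $d=4$, we have $S=\{\sum x_i^2=\sum\lambda_ix_i^2=0\}\subset\mathbb P^4$ with distinct $\lambda_i$. Its quotient by the sign changes is $\mathbb P^2$.
- For $d=2,1$, the surface is a double cover of $\mathbb P^2$ or of a quadric cone.
- For $d=3$, minimality and (F1) show that $S$ carries a $G$-Mori fibration. It is not a conic bundle, since the line residual to the conics would be invariant and could be contracted.

Suppose that an invariant mobile system $\mathcal M$ of class $-aK$ has multiplicity $m>a$ at $x$. Then $x$ lies on no line $\ell$, because $\mathcal M\cdot\ell=a$. Intersecting two general members gives $|Gx|\,m^2\le a^2d$, so $|Gx|<d$. We rule this out in each degree.

- **$d\ge6$.** The group $G$ is transitive on the complement of the lines.
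- **$d=5$.** Here $G=\mathfrak S_5$, and $\mathfrak A_5$ fixes pointwise any orbit of size at most 4. This contradicts (F3), as $\mathfrak A_5$ has no faithful two-dimensional representation.
- **$d=4$.** Every point of $S$ has at least three nonzero coordinates, hence at least four images under sign changes.
- **$d=3$.** By (b), $x$ is not fixed, so $Gx=\{x,x'\}$. The secant through these points is not contained in $S$, so it cuts out an invariant divisor $x+x'+z$. The point $z$ is fixed, and therefore lies on a line $\ell\subset S$. The plane spanned by $\ell$ and the secant cuts out $\ell+Q$, where $Q$ is a conic through $x$ and $x'$. Then $2a=\mathcal M\cdot Q\ge2m$, a contradiction.
- **$d=2$.** The point $x$ is fixed by the covering involution, so it lies over the branch quartic. The tangent to the quartic pulls back to a curve $Q\in|-K|$ singular at $x$. Again $2a=\mathcal M\cdot Q\ge2m$.
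- **$d=1$.** An orbit is nonempty. ∎

A *Klein group* is a group isomorphic to $(\mathbb Z/2)^2$.

**Lemma 3.** *Let $S$ be a conic bundle that is not a del Pezzo surface.*

1. *If $V\subset N$ is a Klein group, then $S$ is $V$-Mori and $V$-tight.*
2. *If $S=\mathbb F_n$, then $S$ is $\mathrm{Aut}(S,\pi)$-tight.*

*Proof.* Let $\mathcal M$ be a mobile system of class $-aK+bf$. Then $2a=\mathcal M\cdot f\ge0$. Suppose $b<0$. Then $a>0$, and $-aK=\mathcal M+|b|f$ has positive square and is positive on horizontal curves. It is also positive on components of fibres. By Nakai's criterion $S$ is del Pezzo, a contradiction. So $b\ge0$.

(2) The Picard rank is two. The group is transitive on the base, so an invariant mobile system has no base points.

(1) The group $V$ fixes no point at which $\pi$ is smooth. Indeed, at such a point it would act trivially on the tangent direction of the base. By (F3) it would then act faithfully on the tangent line to the fibre, and so be cyclic.

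If $V$ preserved a component $\ell$ of a singular fibre $\ell+\ell'$, it would act on the affine line $\ell\setminus\ell'$ and fix the barycentre of an orbit. So $V$ exchanges $\ell$ and $\ell'$. Invariant classes are therefore orthogonal to the $k$ independent classes $\ell-\ell'$. Since $\mathrm{Pic}(S)$ has rank $k+2$, the bundle is $V$-Mori.

Now let $\mathcal M$ be $V$-invariant. If $x$ lies on a component $\ell$ of a singular fibre, then $\mathrm{mult}_x\mathcal M\le\mathcal M\cdot\ell=a$. Otherwise the fibre through $x$ contains at least two points of $Vx$, so $2\,\mathrm{mult}_x\mathcal M\le\mathcal M\cdot f=2a$. ∎

## 4. Conic bundles

Let $s\ne s'$ be sections of self-intersection $-n$ that meet different components in exactly $r$ singular fibres. Contract the components that miss $s$. On the resulting ruled surface the difference of two sections has square zero. Hence $(s-s')^2=-r$, that is,
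$$2n+2\,s\cdot s'=r\le k.\tag{3}$$

**Lemma 4.** *For an exceptional bundle, $N$ contains a Klein group. The surface is del Pezzo if and only if $k=2$.*

*Proof.* By (3), the two sections $s,s'$ are disjoint and meet different components of every singular fibre. Contract the component meeting $s$ in $n$ of these fibres, and the component meeting $s'$ in the other $n$. The result has two disjoint sections of square zero, so it is $\mathbb P^1\times\mathbb P^1$.

Thus $S$ is the blow-up of the points $\{P(t)=0,\ y=0\}$ and $\{Q(t)=0,\ y=\infty\}$, where $P,Q$ are binary forms of degree $n$ and $PQ$ is squarefree. This blow-up is the hypersurface
$$Q(t)\,yz=P(t)\tag{4}$$
of tridegree $(n,1,1)$ in $(\mathbb P^1)^3$. The maps $(y,z)\mapsto(-y,-z)$ and $(y,z)\mapsto(z,y)$ generate a Klein group. If $n=1$, then $-K=\mathcal O(1,1,1)|_S$ is ample. If $n\ge2$, then $s^2\le-2$. ∎

The next lemma is essentially [Bl, Lemme 4.3.5], which builds on [DI, §5]. We include a proof.

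**Lemma 5.** *Let $S$ be a non-exceptional $G$-Mori conic bundle with $k\ge1$. Then $\mathrm{Aut}(S,\pi)$ is finite and $|N|\in\{1,2,4\}$. If $|N|=4$, then $S$ is a $(\mathbb Z/2)^2$-bundle.*

*Proof.* Contract one component of each singular fibre to reach some $\mathbb F_m$. Changing one choice changes $m$ by one, so we may take $m\ge1$. Hence $S$ has a section $s$ with $s^2=-n<0$.

A $G$-invariant divisor has class in $\mathbb QK+\mathbb Qf$, so it meets the two components of each singular fibre equally. Thus $s$ has a translate $s'\ne s$. Since the bundle is not exceptional, (3) gives $k>2n$. In particular $k\ge3$, so $\mathrm{Aut}(S,\pi)/N$ is finite.

Suppose that some $h\in N\setminus\{1\}$ preserves every component of every fibre. Then $h$ acts trivially on $\mathrm{Pic}(S)$, so it fixes every negative section pointwise. It has at most two fixed points on a general fibre, so $s$ and $s'$ are the only negative sections. Hence $s+s'$ is $G$-invariant, and $r=k$ in (3).

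On the generic fibre, $h$ is $y\mapsto\lambda y$ with $\lambda\neq1$, where $s=\{y=0\}$ and $s'=\{y=\infty\}$. The function $\lambda$ gives the action of $h$ on the normal bundle of $s$, so it is constant. Thus $dh\ne\mathrm{id}$ at every point of $s$. At a point of $s\cap s'$, the fixed curve $s\cup s'$ would have a two-dimensional tangent space, forcing $dh=\mathrm{id}$. So $s\cdot s'=0$, and (3) gives $k=2n$, a contradiction.

Therefore $N$ embeds in $(\mathbb Z/2)^k$ through its action on components. It acts faithfully on a general fibre, so $|N|\le4$. Each involution of $N$ exchanges two components of some fibre, so it preserves no section. Its horizontal fixed curve, which is smooth and of degree two over $\mathbb P^1$, is therefore irreducible, and hence ramified. ∎

**Lemma 6.** *Let $S$ be a conic bundle with $G=\mathrm{Aut}(S,\pi)$ finite.*

1. *If $N=1$, then $G$ is conjugate to a subgroup of $\mathrm{Aut}(\mathbb P^1\times\mathbb P^1)$.*
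2. *If $N=\{1,\sigma\}$ has order two, then some birational involution $\tau\ne\sigma$ of $S$ acts trivially on the base and commutes with $G$.*

*Proof.* Let $B=\mathbb C(t)\subset L=\mathbb C(S)$. The group $G/N$ acts faithfully on $B$, so Galois theory gives $L^N=L^G\otimes_{B^G}B$. By Lüroth's theorem, $L^N$ is rational over $B$. So $L^G$ is the function field of a smooth conic over $B^G$, and (F2) gives $L^G=B^G(u)$. Thus
$$L^N=\mathbb C(t,u),\qquad u\ \text{invariant under }G.$$

(1) In the coordinates $(t,u)$, the group $G$ acts on $\mathbb P^1\times\mathbb P^1$ through the first factor.

(2) On the generic fibre, $u$ is the quotient map by $\sigma$. For general $c\in\mathbb C$, the equation $u=c$ therefore defines two distinct geometric points, exchanged by $\sigma$. Let $\tau$ be the unique involution of the generic fibre that *fixes* both points. By uniqueness it is defined over $B$, and clearly $\tau\neq\sigma$. For $g\in G$, the involution $g\tau g^{-1}$ has the same description, because $u$ is invariant. So $g\tau g^{-1}=\tau$. ∎

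## 5. Proof of Theorem A

**Every algebraic group is conjugate into a listed group.** By (F1), after enlarging $G$ we may assume that $G=\mathrm{Aut}(S,\pi)$ and that $\pi$ is $G$-Mori.

Suppose that $S$ is del Pezzo, and enlarge $G$ to $\mathrm{Aut}(S)$. The surface $\mathbb F_1$ contracts equivariantly to $\mathbb P^2$, and the surface of degree 7 to $\mathbb P^1\times\mathbb P^1$. With (a), this settles every degree but 3. For a cubic not in (b) there are two possibilities. Either it contracts equivariantly to a del Pezzo surface of higher degree, or it has a fixed point on no line, whose blow-up is del Pezzo of degree 2. Both cases are already settled.

Suppose that $S$ is not del Pezzo, so $\pi$ is a conic bundle. If $k=0$ we are in case (c). If the bundle is exceptional we are in case (d), by Lemma 4. Otherwise Lemma 5 applies.

- If $|N|=4$, we are in case (e).
- If $|N|=1$, Lemma 6(1) concludes.
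- If $|N|=2$, Lemma 6(2) gives the finite group $G\times\langle\tau\rangle$. By (F1), take a Mori conic bundle for this group over the same base, and start again. The new $N$ contains the Klein group $\langle\sigma,\tau\rangle$, so this case does not recur.

**Superrigidity, minimality and conjugacy.** By Lemmas 2, 3 and 4, each listed fibration is $G$-Mori and $G$-tight. Lemma 1 gives superrigidity and the conjugacy criterion. It also gives minimality, since by (F1) any equivariant contraction of $S$ can be continued to a $G$-Mori fibration.

**Maximality.** Let $G$ be listed, and let $G'\supset G$ be algebraic. By (F1), some birational map $\varphi$ conjugates $G'$ into a group $\mathrm{Aut}(S',\pi')$. By Lemma 1, $\varphi$ is an isomorphism of fibrations. So $G'\subset\mathrm{Aut}(S,\pi)=G$. With the first step, this proves the classification.

**The bound $k\ge6$ in (e).** Suppose $k\le5$. Riemann–Roch gives $h^0(-K-f)\ge 6-k>0$, so choose $D\in|-K-f|$. Since $K^2>0$ and $S$ is not del Pezzo, some irreducible curve $C$ has $-K\cdot C\le0$. It is horizontal, so all its $N$-translates meet $D$ negatively and are components of $D$.

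Now $D\cdot f=2$, while every section has four translates. So $C$ is an $N$-invariant bisection. By Lemma 3 its class is $-K+bf$, and adjunction gives $b=p_a(C)-1\ge-1$. Then $-K\cdot C=K^2+2b\ge6-k>0$, a contradiction. ∎

## 6. The explicit list

A *ramification triple* is an unordered triple of nonempty finite sets $A_1,A_2,A_3\subset\mathbb P^1$ of even size, such that every point lies in none or exactly two of them.

**Theorem B.** *The conjugacy classes of maximal algebraic subgroups form the following disjoint families, numbered as in [Bl].*

| | Surface | Group | Classes parametrised by |
|---|---|---|---|
| 1 | $\mathbb P^2$ | $\mathrm{PGL}_3$ | a point |
| 2 | $\mathbb P^1\times\mathbb P^1$ | $(\mathrm{PGL}_2)^2\rtimes\mathbb Z/2$ | a point |
| 3 | degree 6 | $(\mathbb C^*)^2\rtimes(\mathfrak S_3\times\mathbb Z/2)$ | a point |
| 4 | $\mathbb F_n$ | $\mathbb C^{n+1}\rtimes\mathrm{GL}_2/\mu_n$ | integers $n\ge2$ |
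| 5 | exceptional bundle, singular over $\Delta$ | kernel $\mathbb C^*\rtimes\mathbb Z/2$, quotient $\mathrm{Aut}(\mathbb P^1,\Delta)$ | sets $\Delta$ of even size $\ge4$, modulo $\mathrm{PGL}_2$ |
| 6 | degree 5 | $\mathfrak S_5$ | a point |
| 7 | degree 4, blow-up of five points $\Pi\subset\mathbb P^2$ | $(\mathbb Z/2)^4\rtimes\mathrm{Aut}(\mathbb P^2,\Pi)$ | isomorphism classes of surfaces |
| 8 | cubics (i)–(iv) below | see below | see below |
| 9 | degree 2, branched over a quartic $Q$ | $\mathbb Z/2\times\mathrm{Aut}(Q)$ | isomorphism classes of smooth plane quartics |
| 10 | degree 1, branched over a sextic $\Gamma$ on a quadric cone $Q$ | kernel $\mathbb Z/2$, quotient $\mathrm{Aut}(Q,\Gamma)$ | isomorphism classes of surfaces |
| 11 | $(\mathbb Z/2)^2$-bundle, not del Pezzo | kernel $(\mathbb Z/2)^2$, quotient $\mathrm{Aut}(\mathbb P^1,\{A_1,A_2,A_3\})$ | ramification triples whose bundle is not del Pezzo, modulo $\mathrm{PGL}_2$ |

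*The cubic surfaces are the following.*

- *(i) Triple covers $w^3=g(x,y,z)$, branched over a smooth cubic curve $\Gamma$. The group is $(\mathbb Z/3)^3\rtimes\mathfrak S_4$ for the Fermat surface. Otherwise it has kernel $\mathbb Z/3$ and quotient $\mathrm{Aut}(\mathbb P^2,\Gamma)$. The parameter is the isomorphism class of $\Gamma$.*
- *(ii) The Clebsch surface $\sum_{i=0}^4x_i=\sum_{i=0}^4x_i^3=0$, with group $\mathfrak S_5$.*
- *(iii) The surfaces $w^3+w(x^2+y^2+z^2)+\lambda xyz=0$, with group $\mathfrak S_4$. The parameter is $\lambda^2\notin\{0,-4,4/3,-20\}$.*
- *(iv) The surfaces $x^3+y^3+z^3+w^3+\mu xy(z+w)=0$, with group $\mathfrak S_3\times\mathbb Z/2$. The parameter is $\mu^3$, excluding the finitely many values for which the surface is singular or belongs to (i) or (ii).*

*Proof.* By Theorem A, conjugacy classes correspond to isomorphism classes of the listed fibrations. Outside families 5, 8 and 11, the groups are the classical automorphism groups of these surfaces [Do, Ch. 8], [DI, §§4, 6].

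**Families 5 and 11.** Let $V\subset N$ be a Klein group. Embed the generic fibre anticanonically as a conic over $\mathbb C(t)$, and diagonalise $V$. Then $V$ acts by all sign changes, so the conic is
$$g_1x_1^2+g_2x_2^2+x_3^2=0,\qquad g_i\in\mathbb C(t)^*.$$
The horizontal fixed curves of the three involutions are branched over the sets $A_1,A_2,A_3$ where $g_2$, $g_1$, $g_1g_2$ respectively have odd order. These sets, possibly empty, determine $g_1$ and $g_2$ up to squares. So they determine the conic with its $V$-action (compare [Be]).

Given two bundles with Klein groups, an element of $\mathrm{PGL}_2(\mathbb C)$ matching their triples of sets therefore lifts to a birational map conjugating the Klein groups. If one of the surfaces is not del Pezzo, Lemmas 1 and 3 show that this lift is an isomorphism.

For the Klein group in (4), the triple is $(\emptyset,\Delta,\Delta)$. In family 11 we have $V=N$. In both cases the triple depends only on the bundle. This gives the isomorphism criteria and the stated quotient groups. The quotients are finite, since they preserve a finite set of at least three points.

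Every $\Delta$ occurs, by (4). By (3), an exceptional bundle has only two sections of square $-n$. An element of $N$ preserving both is $y\mapsto\lambda y$ with $\lambda$ constant, as in Lemma 5. So (4) gives $N=\mathbb C^*\rtimes\mathbb Z/2$.

Every ramification triple occurs as well. Choose corresponding $g_1,g_2$, and take a $V$-Mori model of the conic using (F2) and (F1). No involution of $V$ preserves a section, so this model is neither a Hirzebruch surface nor exceptional. By Lemma 5 it is a $(\mathbb Z/2)^2$-bundle.

**Family 8.** Here, as in [Bl], we quote the classification of Segre and Hosoh [DI, §6.5], [Do, §9.5]. It says that a smooth cubic whose automorphism group is not a 2-group is of one of the following kinds, all of which occur:

- A surface (i). Unless it is the Fermat surface, its group has order 54 or 108, the latter for a single surface. This group has a normal Heisenberg subgroup of order 27, whose centre is the covering group.
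- A surface with an equation and group as in (ii), (iii) or (iv).
- A surface (v): $x^3+y^3+z^3+w^3+xy(\mu z+\nu w)=0$, with group $\mathfrak S_3$.

*Minimality.* A 2-group preserves one of the 27 lines, so it is not minimal. In (i)–(v), with $g$ in Hesse form, the equation is invariant under a group $\Sigma\cong\mathfrak S_3$ acting on $\mathbb C^4$ as the standard representation plus two trivial ones. In suitable coordinates, which are the given ones for (iv) and (v), $\Sigma$ is generated by $x\leftrightarrow y$ and $(x,y)\mapsto(\omega x,\omega^2y)$, with $\omega=e^{2\pi i/3}$.

The invariants of $\Sigma$ are generated by $z,w,xy,x^3+y^3$. By smoothness, $x^3+y^3$ occurs in the equation. So $S/\Sigma=\mathbb P(1,1,2)$ has Picard rank one, and the pair is minimal.

*Fixed points.* In (i)–(iii) the group contains the Heisenberg group or $\mathfrak S_4$. Neither has a faithful two-dimensional representation, so there is no fixed point.

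In (iv) and (v), $\Sigma$ fixes exactly the three points $x=y=z^3+w^3=0$. In (iv), the involution $z\leftrightarrow w$ fixes only one of them, $o=(0:0:1:-1)$. This point lies on the line $x+y=z+w=0$.

In (v) we have $\mu\ne\nu$, since $z\leftrightarrow w$ is not an automorphism. The tangent section at $o$ is then the irreducible cubic $x^3+y^3+(\mu-\nu)xyz=0$, so $o$ lies on no line. Thus (b) holds exactly in (i)–(iv).

*Parameters for (i).* Away from the Fermat surface, the covering group is the centre of the unique Sylow 3-subgroup. So $S$ determines $\Gamma$, and every automorphism descends to $(\mathbb P^2,\Gamma)$. Conversely, every automorphism of this pair lifts. If $S$ is the Fermat surface, the plane $w=0$ is one of the four planes forming its Hessian, so $\Gamma$ is the Fermat curve.

*Parameters for (iii).* Let $W$ be the Klein group of even sign changes of $x,y,z$. An isomorphism between two such surfaces that normalises $W$ is monomial. Comparing coefficients, one exists exactly when $\lambda'=\pm\lambda$. When the group is $\mathfrak S_4$, every isomorphism normalises $W$. The partial derivatives show that the surface is singular exactly for $\lambda^2\in\{0,-4\}$.

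Only the Fermat and Clebsch groups properly contain $\mathfrak S_4$. In each, the normal Klein subgroups of the copies of $\mathfrak S_4$ are all conjugate. (In the Fermat case they are Sylow subgroups of $(\mathbb Z/3)^3\rtimes(\mathbb Z/2)^2$.) So each of these surfaces accounts for one value of $\lambda^2$. To find it, let $l_1,\dots,l_4$ be the forms $w\pm x\pm y\pm z$ with an even number of minus signs. Then
$$\textstyle\sum l_i^3=4w^3+12w(x^2+y^2+z^2)+24xyz,$$
and the Clebsch equation is $\sum l_i^3-(4w)^3=0$. Rescaling gives $\lambda^2=4/3$ and $\lambda^2=-20$ respectively.

*Parameters for (iv).* An isomorphism normalises the unique subgroup of order 3, so it acts separately on $(x,y)$ and on $(z,w)$. After scaling, it preserves $x^3+y^3$ and $z^3+w^3$. It is therefore monomial with cube roots of unity as entries, which gives $\mu'^3=\mu^3$. The substitution $x\mapsto\omega x$ gives the converse. Only the three surfaces with groups of order 648, 120 and 108 can have a group properly containing $\mathfrak S_3\times\mathbb Z/2$. So only finitely many $\mu$ are excluded. ∎
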